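# Multiplicities of the zeros of the Jimbo, Miwa, Ueno tau function

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Palmer, the tau function of Jimbo, Miwa and Ueno vanishes exactly where a certain vector bundle on $\mathbf P^1$ is nontrivial. We determine the multiplicity of every zero in the irregular times, for systems of any size and with any Poincaré ranks. It is the maximum, over the Schlesinger transformations at the irregular poles, of an explicit piecewise linear function of the transformation and the resulting splitting type. We also give the first term of the Taylor series as a finite determinant. With at most three poles the formula gives the multiplicity on the whole deformation space. With more poles it is exact at fixed pole positions, and we bound the multiplicity from both sides when the poles move.

## §1 Introduction

**Monodromy preserving deformations and the tau function.** Consider a linear system
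$$\frac{dy}{dx}=A(x)y \tag{1.0}$$
with a rational $p\times p$ coefficient matrix, viewed as a connection on the trivial bundle over $\mathbf P^1$. Let $a_\nu$ be its poles, possibly including $\infty$, and let $r_\nu+1$ be their orders. A pole is irregular if $r_\nu\ge1$. As in [9] and [15], we assume that the leading coefficient at each pole has distinct eigenvalues, and that these do not differ by integers when $r_\nu=0$. Put $w_\nu=x-a_\nu$, or $w_\nu=1/x$ at infinity.

Let $\mathcal D$ be the universal cover of the space of finite pole positions and irregular types. Malgrange [11] extended (1.0) to an integrable meromorphic connection $\nabla$ on a bundle $E$ over $\mathbf P^1\times\mathcal D$, with constant monodromy and Stokes data; see also [15, Theorem 2.9]. Locally in $t\in\mathcal D$, each pole has a *formal frame* $e_{\nu,1},\dots,e_{\nu,p}$. This is a frame made of formal power series in $w_\nu$, with coefficients holomorphic in $t$, in which
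$$\nabla=d-dH_\nu,\qquad H_\nu=\sum_{m=1}^{r_\nu}T_{\nu,m}w_\nu^{-m}+\Lambda_\nu\log w_\nu \tag{1.1}$$
[15, Propositions 1.23a, b]. The matrices $T_{\nu,m}$ and $\Lambda_\nu$ are diagonal, and $\Lambda_\nu$ is constant. The entries of the $T_{\nu,m}$ are the *irregular times*. Together with the finite $a_\nu$ they are local coordinates on $\mathcal D$.

The restrictions $E_t=E|_{\mathbf P^1\times\{t\}}$ have degree 0. Let $\Theta$ be the set of $t$ for which $E_t$ is nontrivial. For $t\notin\Theta$, let $G_\nu$ be the matrix of the formal frame in a trivialization of $E_t$. Jimbo, Miwa and Ueno [9] introduced the one form
$$\omega=-\sum_\nu\operatorname{Res}_{a_\nu}\operatorname{Tr}\bigl(G_\nu^{-1}\partial_xG_\nu\;d_tH_\nu\bigr)\,dx. \tag{1.2}$$
Miwa [12] showed that the associated tau function is holomorphic, and Palmer located its zeros.

**Theorem 1.3** (Palmer [15, Theorem 3.40]). *There is a holomorphic function $\tau$ on $\mathcal D$ whose zero set is $\Theta$ and such that $d\log\tau=\omega$ on $\mathcal D\setminus\Theta$.*

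**The order of a zero.** Theorem 1.3 does not say how fast $\tau$ vanishes. Bertola [1] later studied the dependence of $\tau$ and its divisor on the monodromy data.

The local structure of $\Theta$ has been studied mainly for irreducible $2\times2$ systems. In the Fuchsian case, Bolibruch [4] proved that $\Theta$ is smooth at points where $E_t\simeq\mathcal O(1)\oplus\mathcal O(-1)$. Bibilo and Gontsov [2] extended this to systems with at most two irregular poles, of Poincaré rank one. Heu [6] estimated the codimension of the loci of given splitting type in rank two.

There are also models for the answer outside isomonodromy theory. Riemann's singularity theorem gives the multiplicity of a theta function as the dimension of a space of sections. Segal and Wilson [17, Proposition 8.6] computed the order of a scalar KP tau function in the first time. Birkenhake and Vanhaecke [3] gave a geometric proof for theta functions, and Nakayashiki [14] refined Riemann's theorem along these lines.

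These results use either one direction or all directions. The deformation space of (1.0) lies in between, since it has $r_\nu$ times for each eigenvalue at each irregular pole. We know of no earlier formula for the multiplicity in this situation, and our aim is to prove one.

**Schlesinger transformations.** Fix $t^0\in\mathcal D$, a nonempty set $S$ of irregular poles, and integers $1\le\ell_\nu\le r_\nu$ for $\nu\in S$. Let $B$ be a small polydisc centered at $t^0$ on which only the $T_{\nu,m}$ with $\nu\in S$ and $m\le\ell_\nu$ vary. The main case is that of *all irregular times*, where $S$ contains every irregular pole and $\ell_\nu=r_\nu$.

Put $C=S\times\{1,\dots,p\}$ and $D=\sum_{\nu\in S}\ell_\nu$. For $c=(\nu,i)$ write $w_c=w_\nu$ and $\ell_c=\ell_\nu$, so that $\ell$ is a vector in $\mathbf Z^C$. Inequalities between such vectors are componentwise.

For $\alpha\in\mathbf Z^C$, let $E^\alpha$ be the sheaf of meromorphic sections of $E$ that are holomorphic off $S$ and whose component along $e_c$ has a pole of order at most $\alpha_c$. These conditions involve only finitely many coefficients of the formal frames, so $E^\alpha$ is a holomorphic bundle. It is a Schlesinger transform of $E$ in the sense of [8]. Write
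$$E^\alpha_{t^0}\simeq\bigoplus_{i=1}^p\mathcal O\bigl(k_i(\alpha)\bigr),\qquad \sum_ik_i(\alpha)=\sum_c\alpha_c. \tag{1.4}$$

With $z_+=\max(z,0)$, define
$$Q_r(k)=\frac{|k|}2+\sum_{j\ge1}\bigl(|k|-jr\bigr)_+. \tag{1.5}$$
This is the piecewise linear function that agrees with $k^2/2r$ at the multiples of $r$. Finally set
$$\mu(\alpha)=\sum_{i=1}^pQ_D\bigl(k_i(\alpha)\bigr)-\sum_{c\in C}Q_{\ell_c}(\alpha_c). \tag{1.6}$$
The principal result, Theorem 3.10 below, states that
$$\boxed{\ \operatorname{mult}_{t^0}\,\tau|_B=\sup_{\alpha\in\mathbf Z^C}\mu(\alpha).\ } \tag{1.7}$$
No irreducibility or genericity assumption on the monodromy data is needed.

The term $\mu(0)$ is at least $\frac12\sum|k_i(0)|=h^0(E_{t^0}(-1))$, which is the number that Riemann's theorem would suggest. For one pole and $\ell=1$, formula (1.7) reads $\sup_\alpha\frac12\sum_i\bigl(k_i(\alpha)^2-\alpha_i^2\bigr)$.

In the proof, each $\alpha$ assigns weights to the rows and columns of a determinant, and these weights give a lower bound for its order. If the bound is not attained, a change of weights improves it. This strategy is Murota's combinatorial relaxation [13]; see also Hirai [7]. It succeeds only if a singular leading matrix always has a linear obstruction of the right kind. In §2 we prove that this is so for the matrices that occur here. In §3 we apply that result to $\tau$.

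## §2 A Transversality Theorem

**Truncated polynomial rings.** This section is finite dimensional. Given a finite set $C$ and positive integers $\ell_c$ and $n$, put
$$R=\bigoplus_{c\in C}\mathbf C[w]/(w^{\ell_c}),\qquad U=\bigoplus_{-n<j\le n}Ru^j. \tag{2.0}$$
Let $\pi_c\in R$ be the unit of the summand $c$. We write $w\in R$ for the element whose components all equal $w$. The ideals of $R$ are the sums $\bigoplus_c w^{\varepsilon_c}\pi_cR$ with $0\le\varepsilon\le\ell$. Let $u$ act on $U$ by raising $j$ and annihilating $Ru^n$. For $t\in R$, the operator $e^{tu}$ is polynomial in $t$, and it preserves $\mathfrak aU$ for every ideal $\mathfrak a$.

Let $\bar L=\bigoplus_j\mathfrak l_ju^j$, where the $\mathfrak l_j$ are ideals with $\mathfrak l_j\supset\mathfrak l_{j+1}$. Let $\bar W\subset U$ be a linear subspace such that
$$uw^b\,\bar W\subset\bar W\qquad\text{for all }b\ge0. \tag{2.1}$$

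**Theorem 2.2.** *There is a $t\in R$ with $e^{tu}\bar W\cap\bar L=0$ if and only if, for every ideal $\mathfrak a\subset R$,*
$$\dim(\bar W\cap\mathfrak aU)\le\dim\bigl(\mathfrak aU/(\bar L\cap\mathfrak aU)\bigr). \tag{2.3}$$

Condition (2.3) is of the type familiar from the theorems of Hall and Rado [16]. The two identities used in the proof are finite versions of the bilinear identity of KP theory.

Proof. Necessity is clear, because $e^{tu}$ preserves $\mathfrak aU$. For sufficiency, assume (2.3), and suppose that $M(t)=e^{tu}\bar W\cap\bar L$ is nonzero for all $t$. Choose a ball $\Omega\subset R$ on which $M(t)$ has constant dimension. Then $M$ is a holomorphic bundle over $\Omega$.

Let $\mathfrak a=\bigoplus_c w^{\varepsilon_c}\pi_cR$ be the smallest ideal such that $M(t)\subset\mathfrak aU$ for all $t\in\Omega$, and put $K=\bar W\cap\mathfrak aU$. By minimality, for each $c$ with $\varepsilon_c<\ell_c$ some holomorphic section of $M$ has a $c$-component that is not always in $w\mathfrak aU$. A generic linear combination $s(t)$ of these sections has this property for all such $c$ at once.

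On $\Omega$, the map $e^{tu}:K\to\mathfrak aU/(\bar L\cap\mathfrak aU)$ has a kernel of constant positive dimension. By (2.3) it is not surjective. So there is a holomorphic family $\psi_t\not\equiv0$ of linear functionals on $\mathfrak aU$ that vanish on $e^{tu}K$ and on $\bar L\cap\mathfrak aU$. Let $b\ge0$ be the largest integer for which
$$\varphi_t=\psi_t\circ w^b$$
is not identically zero. Then $\varphi_t$ vanishes on $\bar L\cap\mathfrak aU$ and on $w\mathfrak aU$.

The vectors $v_{c,j}=w^{\varepsilon_c}\pi_cu^j$ with $\varepsilon_c<\ell_c$ give a basis of $\mathfrak aU/w\mathfrak aU$. Let $s_{c,j}(t)$ be the coordinates of $s(t)$ in this basis, and put $\varphi_{c,j}(t)=\varphi_t(v_{c,j})$. Call $c$ *active* if some $\varphi_{c,j}\not\equiv0$. At least one $c$ is active. For active $c$, define:

- $j_c^+$, the least $j$ with $\varphi_{c,j}\not\equiv0$;
- $j_c^-$, the greatest $j$ with $s_{c,j}\not\equiv0$;
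- $g_c=j_c^+-j_c^-$.

Since $s(t)\in\bar L$, the ideal $\mathfrak l_{j_c^-}$ contains $w^{\varepsilon_c}\pi_c$. Hence $v_{c,j}\in\bar L$ for $j\le j_c^-$, and therefore $g_c\ge1$. For $t,t'\in\Omega$ and $l\ge0$ we have
$$\varphi_t\bigl(u^l\pi_cs(t')\bigr)=\begin{cases}0&\text{if $c$ is not active, or if } l<g_c,\\[2pt] \varphi_{c,j_c^+}(t)\,s_{c,j_c^-}(t')&\text{if } l=g_c.\end{cases} \tag{2.4}$$
The last product is not identically zero on the diagonal $t=t'$, because $\Omega$ is connected.

Now $e^{-t'u}s(t')\in K$, and $K$ is stable under $uw^b$ by (2.1). This gives two identities:
$$\psi_t\bigl(e^{(t-t')u}s(t')\bigr)=0, \tag{2.5}$$
$$\varphi_t\bigl(u\,e^{(t-t')u}s(t')\bigr)=0. \tag{2.6}$$

Differentiate (2.5) with respect to $t$, at $t=t'$, in the direction $w^b\pi_c$. The derivative of $\psi_t$ contributes nothing, since $\psi_t(s(t'))=0$ for all $t$. We obtain $\varphi_{t'}(u\pi_cs(t'))=0$. By (2.4), $g_c\ge2$ for every active $c$. Consequently $\varphi_t(us(t'))=0$ for all $t$ and $t'$.

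Finally, fix an active $c$ and put $t=t'+\zeta\pi_c$ in (2.6), with $\zeta\in\mathbf C$ small. Since $e^{\zeta\pi_cu}=1+(e^{\zeta u}-1)\pi_c$, we get
$$\sum_{l\ge1}\frac{\zeta^l}{l!}\,\varphi_t\bigl(u^{l+1}\pi_cs(t')\bigr)=0 .$$
By (2.4), the sum starts at $l=g_c-1$. Divide by $\zeta^{g_c-1}$ and let $\zeta\to0$. This gives $\varphi_{c,j_c^+}(t')\,s_{c,j_c^-}(t')=0$ for all $t'\in\Omega$, a contradiction. QED

## §3 Tau functions

**A finite determinant.** We return to the notation of §1. Choose $x_0\in\mathbf C\setminus\{0\}$ that is not a pole, and put $V^\beta=E^\beta(-x_0)$ and $V=V^0$. Since $E_t$ has degree 0, we have $t\in\Theta$ if and only if $H^0(V_t)\ne0$.

Define the excess
$$\operatorname{ex}(\beta)=h^0(V^\beta_{t^0})-\sum_c(\beta_c)_+=\frac12\Bigl(\sum_i|k_i(\beta)|-\sum_c|\beta_c|\Bigr). \tag{3.0}$$
The second equality follows from (1.4). The excess vanishes if $\beta\le0$ and $H^0(V^\beta_{t^0})=0$. It also vanishes if $\beta\ge0$ and $H^1(V^\beta_{t^0})=0$.

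We have $k_i(\alpha+j\ell)=k_i(\alpha)+jD$ and $pD=\sum_c\ell_c$. For $j\ge1$ we also have
$$\tfrac12\bigl(|k+jr|+|k-jr|\bigr)=jr+(|k|-jr)_+ .$$
Pairing the terms $j$ and $-j$ therefore gives
$$\mu(\alpha)=\sum_{j\in\mathbf Z}\operatorname{ex}(\alpha+j\ell). \tag{3.1}$$
The sum is finite. In particular $\mu$ takes integer values, and $\mu(\alpha+\ell)=\mu(\alpha)$.

Expand sections in the formal frames at the points of $S$. The expansions lie in $\mathcal H=\bigoplus_c\mathbf C((w_c))e_c$. Let $\pi_c$ also denote the projection on the summand $c$. Put
$$L^\beta=\bigoplus_cw_c^{-\beta_c}\mathbf C[[w_c]]e_c,\qquad L=L^0,$$
and write $[f]$ for the polar part of $f$.

Let $t_{c,m}$, $1\le m\le\ell_c$, be the irregular times on $B$, shifted so that $t^0$ is the origin. Let $\partial$ be one of the coordinate vector fields. By (1.1), $\nabla_\partial$ has no poles outside $S$, and on expansions it acts by
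$$\nabla_\partial=\partial-\eta,\qquad\eta=\partial\xi,\qquad\xi=\sum_{c,m}t_{c,m}w_c^{-m}\pi_c. \tag{3.2}$$

Take $\gamma\ge\ell$ with $H^1(V^\gamma_{t^0})=0$. After $B$ is shrunk, the spaces $H^0(V_t^\gamma)$ form a holomorphic bundle of rank $\sum\gamma_c$. Let $\{\sigma_a\}$ be a frame of this bundle. Let $J_\gamma$ be the space of polar parts of elements of $L^\gamma$. It too has dimension $\sum\gamma_c$. Define $\delta(t)$ to be the determinant of
$$\Phi_t:H^0(V^\gamma_t)\to J_\gamma,\qquad\sigma\mapsto[\sigma],$$
with respect to this frame and the basis of monomials $w_c^{-l}e_c$.

The next proposition is a finite dimensional version of Palmer's comparison of $\tau$ with a Toeplitz determinant [15, §3]. We include the proof because we need this particular determinant.

**Proposition 3.3.** *On $B$, the function $\tau$ equals $\delta$ times a holomorphic function without zeros.*

Proof. The kernel of $\Phi_t$ is $H^0(V_t)$. By Theorem 1.3, $\delta$ and $\tau|_B$ have the same zeros, so we may assume that $B\not\subset\Theta$. It is then enough to show that $\partial\log\delta-\omega(\partial)$ extends holomorphically to $B$, for each $\partial=\partial/\partial t_{c,m}$.

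Choose a holomorphic complement $\mathcal C$ of $H^0(V_t^\gamma)$ in $H^0(V_t^{\gamma+\ell})$, and let $\operatorname{pr}$ be the projection along it. The polar parts of $\mathcal C$ form a complement of $J_\gamma$ in $J_{\gamma+\ell}$. Let $\Pi$ be the projection on $J_\gamma$ along that complement. Both projections are holomorphic on all of $B$.

The section $\nabla_\partial\sigma_a$ belongs to $H^0(V_t^{\gamma+\ell})$, so (3.2) gives
$$\partial[\sigma_a]=\Phi(\operatorname{pr}\nabla_\partial\sigma_a)+\Pi[\eta\sigma_a].$$
For $t\notin\Theta$ and $f\in J_\gamma$, write the expansion of $\Phi^{-1}f$ as $f+\mathsf Kf$, with $\mathsf Kf\in L$. Since $\gamma\ge\ell$, we have $[\eta\mathsf Kf]\in J_\gamma$. Hence
$$\partial\log\delta=\operatorname{Tr}\bigl(\sigma_a\mapsto\operatorname{pr}\nabla_\partial\sigma_a\bigr)+\operatorname{Tr}\bigl(f\mapsto\Pi[\eta f]\bigr)+\operatorname{Tr}\bigl(f\mapsto[\eta\mathsf Kf]\bigr). \tag{3.4}$$
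The first two traces are holomorphic on $B$.

To compute the third, let $c=(\nu,i)$, and write $w=w_\nu$, $w_0=w(x_0)$ and $G=G_\nu$. For $f$ supported at $a_\nu$, the section $\Phi^{-1}f$ is, in a trivialization of $E_t$, the rational function
$$\operatorname{Res}_{w'=0}\Bigl(\frac1{w-w'}-\frac1{w_0-w'}\Bigr)G(w')f(w')\,dw'.$$
So at $a_\nu$ we have $\mathsf Kf=\operatorname{Res}_{w'=0}\kappa(w,w')f(w')\,dw'$, where
$$\kappa(w,w')=\frac{G(w)^{-1}G(w')-I}{w-w'}-\frac{G(w)^{-1}G(w')}{w_0-w'}=\sum_{j,l\ge0}\kappa_{j,l}\,w^jw'^{\,l}.$$
Only the basis vectors $w^{-l}e_c$ with $1\le l\le m$ contribute to the trace. Their contribution is
$$\sum_{l=1}^m(\kappa_{m-l,\,l-1})_{ii}=\operatorname{Res}_{w=0}\,w^{-m}\kappa(w,w)_{ii}\,dw .$$
Since $\kappa(w,w)=-G^{-1}\partial_wG-(w_0-w)^{-1}I$, this equals $\omega(\partial)$ plus a constant. QED

**The first term of the Taylor series.** Let $W\subset\mathcal H$ be the space of expansions of meromorphic sections of $V_{t^0}$ with poles only on $S$. This is the usual passage to the Grassmannian, as in [17]. We have $W\cap L^\beta=H^0(V^\beta_{t^0})$, and $W+L^\beta=\mathcal H$ whenever $H^1(V^\beta_{t^0})=0$.

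Fix $\alpha\in\mathbf Z^C$ and put $F_j=L^{\alpha+j\ell}$. Choose $n$ so large that:

- $\gamma=\alpha+n\ell$ satisfies $\gamma\ge\ell$ and $H^1(V^\gamma_{t^0})=0$;
- $\alpha-n\ell\le0$ and $W\cap F_{-n}=0$.

Identify $F_j/F_{j-1}$ with $Ru^j$ by
$$w_c^{\,b-\alpha_c-j\ell_c}e_c\longleftrightarrow w^b\pi_cu^j,\qquad0\le b<\ell_c. \tag{3.5}$$
Then $\bigoplus_{-n<j\le n}F_j/F_{j-1}$ becomes the space $U$ of (2.0).

For $1\le m\le\ell_c$, multiplication by $w_c^{-m}\pi_c$ maps $F_j$ into $F_{j+1}$, and it induces $uw^{\ell_c-m}\pi_c$ on $U$. We therefore identify $t=(t_{c,m})$ with the element $\sum t_{c,m}w^{\ell_c-m}\pi_c$ of $R$. With this identification, $\xi$ induces $tu$.

Let $\bar W$ and $\bar L$ be the graded subspaces of $U$ whose components of degree $j$ are the images of $W\cap F_j$ and $L\cap F_j$. The space $\bar L$ has the form required in §2. Both $\bar W$ and $U/\bar L$ have dimension $\sum\gamma_c$, so we may define
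$$P_\alpha(t)=\det\bigl(e^{tu}:\bar W\to U/\bar L\bigr). \tag{3.6}$$
This polynomial is determined up to a nonzero constant factor.

**Proposition 3.7.** *For every $\alpha$, the Taylor series of $\tau|_B$ at $t^0$ has no terms of degree less than $\mu(\alpha)$. Its part of degree $\mu(\alpha)$ is a nonzero constant times $P_\alpha$, where $P_\alpha$ may be the zero polynomial.*

Proof. Consider the $\mathbf C[[t]]$-module
$$\mathcal N=\{\sigma\in F_n[[t]]:\ e^{-\xi}\sigma\in W[[t]]\}.$$
The Taylor series of the frame $\{\sigma_a\}$ lie in $\mathcal N$. Indeed, (3.2) gives $\partial^I(e^{-\xi}\sigma_a)=e^{-\xi}\nabla^I\sigma_a$ for every multi-index $I$, and at $t=0$ this belongs to $W$.

The Taylor coefficients of lowest degree of any element of $\mathcal N$ lie in $W\cap F_n$. By successive approximation, a family in $\mathcal N$ generates $\mathcal N$ as soon as its values at $t=0$ form a basis of $W\cap F_n$. We may thus compute $\delta$ with any such family, at the cost of a unit of $\mathbf C[[t]]$.

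Choose elements $s_a\in W\cap F_{j_a}$ whose classes $\bar s_a\in F_{j_a}/F_{j_a-1}$ form a basis of $\bar W$. The $s_a$ are then a basis of $W\cap F_n$. We construct elements of $\mathcal N$ of the form
$$\tilde\sigma_a=e^{\xi}\Bigl(s_a+\sum_{I\ne0}t^Is_{a,I}\Bigr),\qquad s_{a,I}\in W\cap F_{j_a+|I|}, \tag{3.8}$$
by induction on $|I|$. The coefficient of $t^I$ in $\tilde\sigma_a$ is $s_{a,I}$ plus an element of $F_{j_a+|I|}$ that is already known.

- If $j_a+|I|\le n$, take $s_{a,I}=0$.
- If $j_a+|I|>n$, use $W+F_n=\mathcal H$ to choose $s_{a,I}\in W$ so that the coefficient lies in $F_n$. Then $s_{a,I}\in F_{j_a+|I|}$ automatically.

For each monomial $v$ in the basis of $J_\gamma$, let $j(v)$ be the least $j$ with $v\in F_j$. It satisfies $-n<j(v)\le n$. The coefficient of $t^I$ in $\tilde\sigma_a$ lies in $F_{j_a+|I|}$. So the coefficient of $v$ in $\tilde\sigma_a$ has no terms in $t$ of degree below $j(v)-j_a$.

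Since $j(v)\le n$, the corrections $s_{a,I}$ do not contribute in degree $j(v)-j_a$. The part of that degree is therefore the coefficient of the class of $v$ in $e^{tu}\bar s_a$.

It follows that the determinant has no terms of degree below $\sum_vj(v)-\sum_aj_a$, and that its part of this degree is $P_\alpha$. Finally, by (3.0) and (3.1),
$$\sum_vj(v)-\sum_aj_a=\sum_{j=-n}^{n-1}\Bigl(\#\{a:j_a\le j\}-\#\{v:j(v)\le j\}\Bigr)=\sum_{j}\operatorname{ex}(\alpha+j\ell)=\mu(\alpha).$$
Proposition 3.3 transfers the conclusion from $\delta$ to $\tau$. QED

It remains to decide when $P_\alpha$ is nonzero.

**Lemma 3.9.** *The space $\bar W$ satisfies (2.1). For $0\le\varepsilon\le\ell$ and $\mathfrak a=\bigoplus_cw^{\varepsilon_c}\pi_cR$, we have*
$$\dim(\bar W\cap\mathfrak aU)-\dim\bigl(\mathfrak aU/(\bar L\cap\mathfrak aU)\bigr)=\mu(\alpha-\varepsilon)-\mu(\alpha).$$

Proof. Given $b\ge0$, consider the rational function
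$$\sum_{\nu\in S,\ \ell_\nu>b}w_\nu^{\,b-\ell_\nu}.$$
It has poles only on $S$, so multiplication by it preserves $W$. It maps $F_j$ into $F_{j+1}$ and induces $uw^b$ on $U$. This proves (2.1).

For the second assertion, put $\beta=\alpha-\varepsilon+j\ell$ and $\beta'=\alpha+(j-1)\ell$. Under (3.5), the space $\mathfrak au^j$ is $L^\beta/L^{\beta'}$. Its intersection with $\bar W$ has dimension
$$h^0(V^\beta_{t^0})-h^0(V^{\beta'}_{t^0}),$$
and its image in $U/\bar L$ has dimension
$$\sum_c(\beta_c)_+-\sum_c(\beta'_c)_+ .$$
The difference of these numbers is $\operatorname{ex}(\beta)-\operatorname{ex}(\beta')$. By the choice of $n$, both excesses vanish unless $-n<j\le n$. Sum over $j$ and apply (3.1). QED

We can now prove the principal result.

**Theorem 3.10.** *Let $\tau$ be the tau function of Theorem 1.3, and let $t^0$ be any point of $\mathcal D$. Define $B$ and $\mu$ as in §1.*

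*(i) The multiplicity of $\tau|_B$ at $t^0$ is*
$$\sup_{\alpha\in\mathbf Z^C}\Bigl(\sum_{i=1}^pQ_D\bigl(k_i(\alpha)\bigr)-\sum_{c\in C}Q_{\ell_c}(\alpha_c)\Bigr).$$
*The supremum is infinite exactly when $\tau|_B\equiv0$.*

*(ii) A vector $\alpha$ attains the supremum if and only if $\mu(\alpha-\varepsilon)\le\mu(\alpha)$ for all $0\le\varepsilon\le\ell$. In that case $P_\alpha\ne0$, and the lowest homogeneous part of $\tau|_B$ is a nonzero constant times $P_\alpha$.*

*(iii) Suppose that there are at most three poles and that $B$ carries all irregular times. Then the number in (i) is the multiplicity of $\tau$ on $\mathcal D$ at $t^0$.*

Proof. By Proposition 3.7, the multiplicity is at least $\sup\mu$. If the supremum is infinite, then $\tau|_B\equiv0$.

Suppose that $\mu(\alpha-\varepsilon)\le\mu(\alpha)$ for all $0\le\varepsilon\le\ell$. By Lemma 3.9, the hypotheses of Theorem 2.2 hold, so $P_\alpha\ne0$. By Proposition 3.7, the multiplicity is exactly $\mu(\alpha)$, and hence $\mu(\alpha)=\sup\mu$.

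Conversely, a finite supremum of integers is attained, and any $\alpha$ that attains it satisfies these inequalities. This proves (i) and (ii).

For (iii), fix a finite pole $a_j$. Since there are at most three poles, there is a holomorphic vector field $X$ on $\mathbf P^1$, depending holomorphically on $t$, that equals $\partial/\partial x$ at $a_j$ and vanishes at the other poles. Let $Y$ be a vector field on $\mathcal D$ near $t^0$ that moves $a_j$ with speed one and fixes the other poles.

For every $\nu$, the function $(X+Y)w_\nu$ is divisible by $w_\nu$. So in
$$(X+Y)H_\nu=\sum_m(YT_{\nu,m})\,w_\nu^{-m}+\frac{\partial H_\nu}{\partial w_\nu}\,(X+Y)w_\nu$$
the last term has a pole of order at most $r_\nu$. Choose the components $YT_{\nu,m}$ so as to cancel its polar part.

With this choice, $\nabla_{X+Y}$ has no poles, and it lifts the flow of $X+Y$ to $E$. Hence the flow of $Y$ preserves $\Theta$.

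Composing these flows, one for each finite pole, identifies a neighborhood of $t^0$ with a product $B\times B'$ in which $\Theta=(\Theta\cap B)\times B'$. Every irreducible component of the germ of $\Theta$ at $t^0$ is then a product as well. Therefore every irreducible factor of $\tau$ is a unit times a function on $B$. So $\tau$ and $\tau|_B$ have the same multiplicity. QED

Part (ii) gives a way to find the maximum. Starting from $\alpha=0$, replace $\alpha$ by a better $\alpha-\varepsilon$ for as long as one exists. If the multiplicity is finite, the process ends at a maximum.

**Moving poles.** With four or more poles, Theorem 3.10 is exact on the fibers where the poles are fixed. We do not have an exact formula on all of $\mathcal D$ in that case, but the same method gives bounds.

Let $\mu^+$ be the function (1.6) formed from the following data. The set $S$ consists of all finite poles, with $\ell_\nu=r_\nu+1$. It also contains $\infty$, with $\ell_\infty=r_\infty$, if $\infty$ is irregular. Let $\mu$ be the function formed from all irregular times.

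**Proposition 3.11.** *For any number of poles, the multiplicity of $\tau$ on $\mathcal D$ satisfies $\operatorname{mult}_{t^0}\tau\ge\sup\mu^+$. If there is an irregular pole, it also satisfies $\operatorname{mult}_{t^0}\tau\le\sup\mu$.*

Proof. The upper bound follows from Theorem 3.10, since restriction cannot lower a multiplicity.

For the lower bound, let $B$ be a full neighborhood of $t^0$ in $\mathcal D$, and expand sections in the moving coordinates $w_\nu=x-a_\nu(t)$. We again have $\nabla_\partial=\partial-\eta$, but now
$$\eta=\partial H_\nu+(\partial a_\nu)\,\frac{\partial}{\partial w_\nu},$$
where $\partial H_\nu$ is computed at fixed $x$, and the second term is absent at infinity. This operator raises pole orders by at most $\ell_\nu$.

Formula (3.4) remains valid. The operator $\partial/\partial w_\nu$ preserves $L$, so it does not contribute to the third trace. That trace is linear in the polar parts of the $\partial H_\nu$, and the earlier computation shows that it equals $\omega(\partial)$ plus a holomorphic function. Thus Proposition 3.3 still holds.

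Since $\nabla$ is integrable, the equations $\partial g=\eta g$ with $g(0)=I$ have a formal solution. Its coefficient of $t^I$ maps $F_j$ into $F_{j+|I|}$. Replace $e^\xi$ by $g$ in the definition of $\mathcal N$ and in (3.8). The estimate of degrees in Proposition 3.7 is unchanged, and it gives $\operatorname{mult}_{t^0}\tau\ge\mu^+(\alpha)$ for every $\alpha$. QED

**Irreducible connections.** Suppose that $\nabla$ on $E_{t^0}$ has no proper nonzero invariant subbundle. Then the supremum can be restricted to an explicit finite set.

Let $N=\sum(r_\nu+1)$, summed over all poles, and order the $k_i=k_i(\alpha)$ decreasingly. The connection on $E^\alpha_{t^0}$ still has poles of orders $r_\nu+1$. If $k_i-k_{i+1}>N-2$, the second fundamental form of $\bigoplus_{j\le i}\mathcal O(k_j)$ vanishes for degree reasons, and this subbundle is invariant. Hence $k_i-k_{i+1}\le N-2$, an estimate that goes back to Bolibruch (see [5]).

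Put $\lambda=\sum_c\alpha_c/(pD)$. The estimate gives
$$\sum_i(k_i-\lambda D)^2=\frac1p\sum_{i<j}(k_i-k_j)^2\le\frac{(N-2)^2\,p(p^2-1)}{12}.$$
Since $0\le Q_r(k)-k^2/2r\le r/8$, we obtain
$$\mu(\alpha)\le\frac{(N-2)^2\,p(p^2-1)}{24D}+\frac{pD}8-\sum_c\frac{(\alpha_c-\lambda\ell_c)^2}{2\ell_c}. \tag{3.12}$$
By the periodicity of $\mu$ we may assume that $0\le\lambda<1$. Only finitely many such $\alpha$ make the right side of (3.12) nonnegative, and the maximum is attained among them.

The first two terms of (3.12) bound the multiplicity of every zero of $\tau$. If all poles are irregular and all irregular times are used, then $N/2\le D\le N$. For fixed $p$ the bound is then linear in $N$.

**An example in rank two.** Let $p=2$, let $S$ be a single pole, and write $Q=Q_\ell$. Suppose that $E_{t^0}\simeq\mathcal O(k)\oplus\mathcal O(-k)$ with $k\ge1$. Suppose also that a local generator of $\mathcal O(k)$ has components of orders $0$ and $\rho<\infty$ along $e_1$ and $e_2$. We claim that
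$$\operatorname{mult}_{t^0}\tau|_B=\max_{0\le a<\ell}\bigl(Q(a+k)-Q(a)+Q(\rho-a+k)-Q(\rho-a)\bigr). \tag{3.13}$$

In $E^\alpha_{t^0}$, the subbundle determined by $\mathcal O(k)$ and the quotient by it have degrees
$$d_1=k+\min(\alpha_1,\alpha_2+\rho),\qquad d_2=-k+\max(\alpha_2,\alpha_1-\rho).$$
The splitting type is at least as balanced as $(d_1,d_2)$, and $Q$ is convex. Hence
$$\mu(\alpha)\le Q(d_1)+Q(d_2)-Q(\alpha_1)-Q(\alpha_2).$$
By convexity again, the right side does not decrease when the smaller of $\alpha_1$ and $\alpha_2+\rho$ is raised until the two agree. When they agree we have $d_1>d_2$, so the extension splits and equality holds. Taking $\alpha=(a,a-\rho)$ and using periodicity gives (3.13).

For $\ell=1$ the multiplicity is $k(k+\rho)$, and for $k=1$ it is $1+\lfloor\rho/\ell\rfloor$. Thus the answer depends on the position of the bundle relative to the formal frame, and not only on its splitting type.

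**Remark.** The sum (3.1) makes sense for any point of the Sato Grassmannian, but (1.7) fails in that generality. The scalar KP tau function $t_1^3/3-t_3$ has $\operatorname{ex}(\beta)=1$ for $\beta=-1,0,1$, and excess zero otherwise. With the two times $t_1$ and $t_2$, the maximum of (3.1) is 2, whereas the multiplicity is 3. The missing ingredient is (2.1). In our setting it holds because every polar part on $\mathbf P^1$ comes from a rational function.
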